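\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\inv}{inv}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title[Degrees of capitulation]{The degrees in which locally free class groups capitulate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R65; Secondary 11R33, 14G12}
\keywords{Locally free class groups, capitulation, Brauer--Manin obstruction}

\begin{document}

\begin{abstract}
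Let $\cA$ be an order in a semisimple algebra over a number field. We determine, up to finitely many exceptions, the integers $d$ such that, for every finite set of primes, the locally free class group of $\cA$ capitulates in an extension of degree $d$ that is totally split (or unramified) at those primes. They are the multiples of a single integer, which is the exponent of the class group times a factor coming from Hilbert reciprocity. This factor can be non-trivial even for a group ring.
\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a number field and let $\cA$ be an $\cO_F$-order in a finite-dimensional semisimple $F$-algebra $A$. A subgroup of the locally free class group $\Cl(\cA)$ \emph{capitulates} in a finite extension $L/F$ if it lies in the kernel of
\[
\Cl(\cA)\rightarrow\Cl(\cA\otimes_{\cO_F}\cO_L),\quad [M]\mapsto[M\otimes_{\cO_F}\cO_L].
\]
The case of most interest is that of the associated order $\cA_{K/F}\subseteq F[G]$ of a Galois extension $K/F$ with group $G$, where one would like to make $\cO_K$ free by a change of base.

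Greither and Johnston \cite[Theorem 1.1]{GJ} proved that if $G$ has exponent $n$ and $\zeta_n\in F$, then the class groups of all orders containing $\cO_F[G]$ capitulate in an extension unramified at a given finite set of primes $S$. Their construction uses polynomials whose degrees grow with $S$. They also observed that, when $\cO_L$ is free over $\cO_F$, the order of a capitulating class divides $[L:F]$ (see \cite[Proposition 5.1]{GJ}). We close the gap between these two results in all large degrees. Our theorem applies to any order, needs no roots of unity, allows the primes of $S$ to split completely, and gives degrees that do not depend on $S$.

Throughout, ``\emph{admissible} at $v$'' has one of three meanings, fixed in advance: totally split at $v$, unramified at $v$, or subject to no condition at $v$. Our results are the following.

\begin{theorem}\label{main}
Let $C$ be a subgroup of $\Cl(\cA)$ of exponent $e$, and let $w$ be the number of roots of unity in the splitting field over $F$ of the centre of $A$. There are positive integers $i$ and $d_0$, and a finite set $S_0$ of finite primes of $F$, with the following properties.
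\begin{enumerate}
\item[(a)] For every multiple $d\geq d_0$ of $i$ and every finite set $S$ of finite primes, $C$ capitulates in an extension $L/F$ of degree $d$ that is admissible at $S$. One can take $L$ to be not totally real and linearly disjoint from any given finite extension of $F$.
\item[(b)] If $C$ capitulates in an extension $L/F$ that is admissible at $S_0$, then $i$ divides $[L:F]$.
\item[(c)] We have $e\mid i\mid ew$, and $i$ has the same prime divisors as $e$. If the centre of $A$ is a product of copies of $F$ and $\cA$ is maximal at some prime above $p$, then $p\nmid i/e$.
\end{enumerate}
\end{theorem}

The integer $i$ is defined in \S\ref{tori} by a Brauer--Manin pairing. By (c), it equals $e$ if $(e,w)=1$, and also if $\cA=\cO_F$.

\begin{corollary}\label{groups}
Let $F$ be any number field, let $G$ be a finite group of exponent $n$, and let $e$ be the exponent of $\Cl(\cO_F[G])$. There is a divisor $i$ of $e\cdot|\mu(F(\zeta_n))|$ such that every sufficiently large multiple $d$ of $i$ has the following properties.
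\begin{enumerate}
\item[(a)] For every finite set $S$ of finite primes there is an extension $L/F$ of degree $d$, totally split at $S$, in which $\Cl(\cA)$ capitulates for all orders $\cO_F[G]\subseteq\cA\subseteq F[G]$.
\item[(b)] If $\Gal(K/F)=G$ and $\cO_K$ is locally free over $\cA_{K/F}$, then there is an extension $L/F$ of degree $d$ such that $\cO_{LK}=\cO_K\otimes_{\cO_F}\cO_L$ is free over $\cA_{LK/L}=\cA_{K/F}\otimes_{\cO_F}\cO_L$.
\end{enumerate}
\end{corollary}

One might expect that always $i=e$. This fails even in the setting of \cite{GJ}, and the bound $ew$ is attained.

\begin{theorem}\label{example}
Let $F=\Q(\sqrt{-231})$ and $G=C_2\times C_2$. Then $\Cl(\cO_F[G])$ has exponent $6$, but every extension of $F$ in which it capitulates has degree divisible by $12$. Thus $i=ew=12$.
\end{theorem}

\begin{remark}
Capitulation for arbitrary orders, without local conditions, goes back to Jacobinski \cite[Satz 7]{Jac}. If nothing is asked of the degree, then an $L$ that is totally split at $S$ can be obtained from the local-global principle of Cantor--Roquette \cite{CaR} and Moret-Bailly \cite{MB}. The new content of Theorem \ref{main} is the determination of the degrees.
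\end{remark}

\begin{remark}
In another direction, Bosca \cite{Bos} and Jaulent \cite{Jau}, extending work of Gras and Kurihara, make ideal class groups and tame ray class groups capitulate in abelian extensions. They use auxiliary cyclic extensions of large prime power degree. We make no claim that our extensions are abelian.
\end{remark}

\begin{remark}
The threshold $d_0$ cannot be omitted, or even bounded in terms of $i$ and $[F:\Q]$ (Proposition \ref{small}). Our proof gives no explicit value for it. In the setting of \cite{GJ}, Proposition \ref{explicit} gives one explicit degree that works for every $S$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{groups}]
Apply Theorem \ref{main} to $C=\Cl(\cO_F[G])$, with admissible meaning totally split. The centre of $F[G]$ is split by $F(\zeta_n)$, and $C$ surjects onto $\Cl(\cA)$ by (\ref{idelic}) below. This gives (a). For (b), let $S$ contain the primes that ramify in $K$, and take $L$ not totally real and linearly disjoint from $K$. The discriminants of $K/F$ and $L/F$ are coprime, which gives the two equalities, and $\cO_{LK}$ is stably free by (a). No component of $L[G]$ has totally real centre, so the Eichler condition holds. Jacobinski's cancellation theorem (see \cite[\S51]{CR}) now shows that $\cO_{LK}$ is free.
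\end{proof}

\section{Reduction to Tori}\label{tori}

We first restate the problem in terms of integral points. Let $B$ be a non-zero finite \'etale $F$-algebra, with id\`ele group $J_B$, and let $T$ be the torus with $T(k)=(B\otimes_Fk)^\times$.

A \emph{point} over a place $v$ of $F$ is a pair $(k,y)$, taken up to isomorphism, where $k/F_v$ is a finite field extension and $y\in T(k)$. Its degree is $[k:F_v]$. It is \emph{integral} if $v$ is finite and $y$ is a unit of the maximal order of $B\otimes k$. Fix an id\`ele $x\in J_B$ and, for each $v$, a set $\Omega_v$ of points over $v$, subject to the following conditions.
\begin{itemize}
\item For each $k$ the set $\{y:(k,y)\in\Omega_v\}$ is open, and $(F_v,x_v)\in\Omega_v$.
\item For infinite $v$ this set is a union of connected components, and it is all of $T(k)$ if $k\cong\mathbb{C}$.
\item For almost all $v$ we have $x_v=1$, and $\Omega_v$ contains all integral points of degree one.
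\end{itemize}

Let $S$ be a finite set of finite primes. An \emph{$S$-solution} of degree $d$ is a field extension $L/F$ of degree $d$ together with $\varepsilon\in T(L)$ such that, for all places $v'\mid v$, the point $(L_{v'},\varepsilon)$ lies in $\Omega_v$ if $v\in S$ or $v\mid\infty$, and is integral otherwise.

Let $\Br_\Omega(T)$ be the group of all $b\in\Br(T)$ such that
\[
\inv_kb(y)=[k:F_v]\inv_{F_v}b(x_v)\quad\text{for all $v$ and all }(k,y)\in\Omega_v .
\]
Put $\langle b,x\rangle=\sum_v\inv_{F_v}b(x_v)\in\Q/\Z$, and let $i(\Omega)$ be the order of the group $\langle\Br_\Omega(T),x\rangle$.

\begin{theorem}\label{torus}
The number $i(\Omega)$ is finite. There are an integer $d_0$ and a finite set $S_0$ such that the following hold for every finite $S\supseteq S_0$.
\begin{enumerate}
\item[(a)] Every multiple $d\geq d_0$ of $i(\Omega)$ is the degree of an $S$-solution. One can take $L$ to be not totally real and linearly disjoint from any given finite extension of $F$.
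\item[(b)] The degree of every $S$-solution is a multiple of $i(\Omega)$.
\end{enumerate}
\end{theorem}

Now let $Z$ be the centre of $A$. For a finite extension $k/F_v$, let $H(k)$ be the open subgroup of $(Z\otimes k)^\times$ given by $\Nrd((\cA\otimes\cO_k)^\times)$ if $v$ is finite and by $\Nrd((A\otimes k)^\times)$ if $v$ is infinite. For almost all $v$ it is the unit group of the maximal order, for every $k$. Fr\"ohlich's id\`elic formula (see \cite[\S49A]{CR}) gives an isomorphism
\begin{equation}\label{idelic}
\Cl(\cA)\cong J_Z\Big/Z^\times\prod_vH(F_v),
\end{equation}
under which extension of scalars is induced by the inclusion of id\`ele groups.

Choose $r\geq1$ id\`eles, almost all of whose components are $1$, that represent generators of $C$. Together they form an id\`ele $x$ of $B=Z^r$. Put
\begin{equation}\label{omega}
\Omega_v=\{(k,y): k/F_v\text{ is admissible and }y\in x_vH(k)^r\},
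\end{equation}
where every $k$ counts as admissible if $v\mid\infty$. By (\ref{idelic}), once $S$ is large enough, \emph{a field $L$ carries an $S$-solution if and only if it is admissible at $S$ and $C$ capitulates in $L$}. The integer $i$ of Theorem \ref{main} is $i(\Omega)$ for this $\Omega$.

The proof of Theorem \ref{torus} has three steps. We show that every reciprocity law on $T$ comes from the Brauer group. By duality, this yields a zero-cycle of degree dividing $i(\Omega)$ that can be moved into $\Omega_v$ at each place. We then carry out all the moves on one rational curve over $F$, and find the fields $L$ on that curve.

\section{Polynomials in Congruence Classes}

We collect two facts about polynomials. Local fields have characteristic zero and may be archimedean. We use Krasner's lemma freely: a monic polynomial close to a separable monic polynomial of the same degree has nearby roots, which generate the same fields.

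\begin{lemma}\label{separate}
Let $k$ be a local field and let $f,\varphi\in k[X]$ be monic and coprime. Suppose that $f$ has more than $\deg\varphi$ distinct roots in $k$. Then $f$ can be made separable, without changing its class modulo $\varphi$, by an arbitrarily small perturbation of its monic irreducible factors.
\end{lemma}

\begin{proof}
Write $f=hg$, where $h$ is a product of $\deg\varphi+1$ distinct linear factors. Perturb the factors of $g$ to obtain a separable $g_1$. There is a small $r$ of degree less than $\deg\varphi$ with $(h+r)g_1\equiv f\bmod\varphi$. Now take $(h+r+\tau\varphi)g_1$ with $\tau\in k$ small. Its two factors are coprime for all but finitely many $\tau$.
\end{proof}

\begin{lemma}\label{weil}
For each $n\geq1$ there is a number $q_0(n)>n$ with the following property. Let $k$ be a $p$-adic field whose residue field has $q\geq q_0(n)$ elements, let $\varphi\in\cO_k[X]$ be monic of degree $n$, and let $d>2n$. Then each class in $(\cO_k[X]/\varphi)^\times$ contains
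\begin{enumerate}
\item[(a)] a product of $d$ monic linear polynomials over $\cO_k$, at least $2n+1$ of which are distinct; and
\item[(b)] a monic polynomial of degree $d$ over $\cO_k$ with irreducible reduction.
\end{enumerate}
\end{lemma}

\begin{proof}
By Hensel's lemma it suffices to work over $\mathbb{F}_q$. Let $g\leq q^n$ be the order of $(\mathbb{F}_q[X]/\varphi)^\times$. For a non-trivial character $\chi$ of this group, Weil's theorem gives $|\sum_{\deg f=j}\Lambda(f)\chi(f)|\leq nq^{j/2}$, where $f$ is monic and $\Lambda$ is the von Mangoldt function (see \cite[Chapter 4]{Ros}). Hence the sum of $\Lambda(f)$ over the $f$ of degree $d$ in a given class is at least $(q^d-n)/g-nq^{d/2}$. Proper powers contribute at most $2q^{d/2}$, and (b) follows.

For (a) we may assume that $d=2n+1$. By the estimate for $j=1$, the number of $l$-tuples of monic linear polynomials with product in a given class is $(q+O(1))^l/g+O(q^{l/2})$, with constants depending only on $n$ and $l$. Using this for $l=d-2$, we see that $O(q^{d-1}/g+q^{d/2})$ of the $d$-tuples have a repeated entry. Since $q^d/g\geq q^{(d+1)/2}$, some $d$-tuple has none once $q$ is large.
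\end{proof}

\section{Reciprocity Laws}

In this section we identify all possible obstructions. Characters take values in $\Q/\Z$. A \emph{law} on $T$ is a $\Q/\Z$-valued function $\Phi$ on the points over all places of $F$ such that:
\begin{enumerate}
\item[(R1)] $\Phi(k,y)$ is locally constant in $y$;
\item[(R2)] for each $\delta$, and for almost all $v$ (depending on $\delta$), $\Phi$ vanishes on the integral points over $v$ of degree at most $\delta$;
\item[(R3)] there is $\kappa\in\Q/\Z$ such that $\sum_{v'}\Phi(L_{v'},y)=[L:F]\kappa$ for all finite $L/F$ and all $y\in T(L)$.
\end{enumerate}

Each $b\in\Br(T)$ gives a law $\Phi_b(k,y)=\inv_kb(y)$, with $\kappa=0$. These include the laws $\Phi_\chi(k,y)=\chi(N_{k/F_v}y)$, where $\chi$ is an id\`ele class character of $B$ of finite order; here $b=\mathrm{Cor}_{B/F}(\chi\cup y)$. There are also the \emph{constant} laws $\Phi(k,y)=[k:F_v]\kappa_v$, where almost all $\kappa_v$ vanish and $\kappa=\sum\kappa_v$.

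\begin{proposition}\label{laws}
Every law is the sum of a constant law and a law $\Phi_b$ with $b\in\Br(T)$.
\end{proposition}

A law on $T$ restricts to a law on $T_{F'}$ for every finite $F'/F$. Every $k$ is a completion of such an $F'$, and $T(F')$ is dense in $T(k)$. This lets us reduce local identities to the case in which $k=F_v$ and $y\in T(F)$.

\begin{lemma}\label{oncurves}
Let $\Phi$ be a law and let $v$ be a place.
\begin{enumerate}
\item[(a)] If $k'/k$ is finite and $y\in T(k)$, then $\Phi(k',y)=[k':k]\Phi(k,y)$.
\item[(b)] Let $\varphi\in F[X]$ be monic and non-constant, and let $\gamma\in B[X,1/\varphi]^\times$. There are $a\in\Q/\Z$ and a locally constant character $\chi$ of $(F_v[X]/\varphi)^\times$ such that
\[
\Phi(F_v(t),\gamma(t))=a\deg g+\chi(g)
\]
whenever $t$ is algebraic over $F_v$ with minimal polynomial $g$ prime to $\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
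(a) Assume that $k=F_v$ and $y\in T(F)$. By (R2), there are only finitely many other places over which $\Phi$ is non-zero at some point $(k'',y)$ of degree at most $[k':k]$. Choose $L/F$ of degree $[k':k]$, totally split at these places and with completion $k'$ at $v$. Now compare (R3) for $F$ and for $L$.

(b) Write $\Phi_v(g)$ for the left side, and extend $\Phi_v$ to all monic polynomials prime to $\varphi$ by $\Phi_v(fg)=\Phi_v(f)+\Phi_v(g)$. It is locally constant at separable polynomials. It therefore suffices to show that $\Phi_v(f)$ depends only on $\deg f$ and $f\bmod\varphi$.

This is clear for complex $v$. For real $v$, the function $\Phi(\R,\gamma(t))$ is constant on each of the intervals into which the roots of $\varphi$ divide $\R$. By (a), twice its value is the constant $\Phi(\mathbb{C},\cdot)$. So $\Phi_v(f)$ depends only on $\deg f$ and on the parity of the number of roots of $f$ in each interval. These parities are determined by $\deg f$ and the signs of $f$ at the real roots of $\varphi$.

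Let $v$ be finite, and let $f_1\equiv f_2$ have the same degree $d$. After multiplying both by a suitable polynomial and applying Lemma \ref{separate}, we may assume that they are separable and congruent to $1$, and that $d>\deg\varphi$. Choose a finite set $S\ni v$ of finite primes, outside which $\varphi$ is integral, $\gamma$ is a unit of $\cO_B[X,1/\varphi]$, and (R2) holds with $\delta=d$. Consider the polynomials $1+\varphi h$ of degree $d$, with $h$ monic over the ring $\cO_{F,S}$ of $S$-integers. By strong approximation there is one, $g_1$, close to $f_1$ at $v$. There is another, $g_2$, close to $f_2$ at $v$ and close to $g_1$ at the rest of $S$. Then $\Phi_u(g_1)=\Phi_u(g_2)$ at every place $u\neq v$, both sides being zero for finite $u\notin S$. By (R3) they also agree at $v$.
\end{proof}

If $\sigma:B\to k$ is an $F$-algebra homomorphism to a field, then $k$ is a direct factor of $B\otimes k$. Let $\lambda_\sigma(u)\in T(k)$ be $u$ in this factor and $1$ in its complement. For $F'/F$ finite, $\sigma:B\to F'$ and $u\in F'^\times$, the \emph{difference}
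\[
(\Delta_{\sigma,u}\Phi)(k,y)=\Phi(k,\lambda_\sigma(u)y)-\Phi(k,y)
\]
is a law on $T_{F'}$ with $\kappa=0$.

\begin{lemma}\label{constant}
A law all of whose differences vanish is constant.
\end{lemma}

\begin{proof}
By density, $\Phi(k,\cdot)$ is invariant under $\lambda_\sigma(k^\times)$ for every $\sigma:B\to k$. By Lemma \ref{oncurves}(a), base change and density, it suffices to prove that $\Phi(F_v,y)=\Phi(F_v,1)$ when $y\in T(F)$ generates $B$ and $1-y$ is invertible. Apply Lemma \ref{oncurves}(b) to $\gamma=1-X/\rho$, where $\rho=(1-y)^{-1}$, taking for $\varphi$ the characteristic polynomial of $\rho$. Then $\chi$ is a character of $(B\otimes F_v)^\times$. As $\gamma(0)=1$ and $\gamma(1)=y$, it is enough to show that $\chi=0$.

Let $\sigma:B\otimes F_v\to k$ be the projection to a field factor. Let $t\in k$ tend to $\sigma(\rho)$, with $t\neq\sigma(\rho)$, and let $g$ be its minimal polynomial. Modulo $\lambda_\sigma(k^\times)$ the point $\gamma(t)$ converges in $T(k)$, so $\Phi(k,\gamma(t))$ is eventually constant. The component of $g(\rho)$ in $k$ is $\sigma(\rho)-t$ times a quantity with a non-zero limit, and the other components have non-zero limits. Hence $\chi|_{k^\times}$ is constant near $0$, and so it is trivial.
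\end{proof}

We shall use two theorems of Moore (see \cite[Theorems A.14 and 16.1]{Mil}) in the following combined form. Suppose that for each place $v$ of a number field $F'$ we have a locally constant bimultiplicative map $\beta_v:F_v'^\times\times F_v'^\times\to\Q/\Z$ with $\beta_v(t,1-t)=0$. Suppose also that on $F'^\times\times F'^\times$ the sum $\sum_v\beta_v$ is finite and equal to zero. Then there is an element $\psi\in H^0(F',\Q/\Z(-1))$ such that
\begin{equation}\label{moore}
\beta_v(u,u')=\inv_{F'_v}(\psi\cup u\cup u')\quad\text{for all }v.
\end{equation}
This group is the character group of $\mu(F')$, and up to sign the right side is $\psi$ applied to the Hilbert symbol. In particular, any one finite place determines $\psi$.

\begin{proof}[Proof of Proposition \ref{laws}]
By Lemma \ref{oncurves}(b) with $\gamma=\lambda_\sigma(X)y$ and $\varphi=X$, the function $u\mapsto\Phi(k,\lambda_\sigma(u)y)$ is a constant plus a character. Hence $\Delta_{\sigma,u}\Delta_{\sigma,u'}\Phi=0$. The operators $\Delta$ commute, so all $j$-fold differences of $\Phi$ vanish for $j>\dim B$.

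Suppose that all $(j+1)$-fold differences vanish, where $j\geq1$. By Lemma \ref{constant}, the $j$-fold differences are constant. Fix $\sigma_1,\dots,\sigma_j:B\to F'$. By density, for each place $v$ of $F'$ the expression
\[
\beta_v(u_1,\dots,u_j)=(\Delta_{\sigma_1,u_1}\cdots\Delta_{\sigma_j,u_j}\Phi)(F'_v,y)
\]
is independent of $y$ for all $u_1,\dots,u_j\in F_v'^\times$. It is therefore multiplicative in each variable. It is also locally constant, and $F_v'^\times$ is compactly generated, so it vanishes whenever one variable lies in a certain neighbourhood of $1$.

Let $j\geq2$ and fix $u_3,\dots,u_j\in F'^\times$. Apply Lemma \ref{oncurves}(b) to the law $\Delta_{\sigma_3,u_3}\cdots\Delta_{\sigma_j,u_j}\Phi$, taking for $\gamma$ in turn $\lambda_{\sigma_1}(X)$, $\lambda_{\sigma_2}(1-X)$ and their product. We obtain
\[
\beta_v(t,1-t,u_3,\dots,u_j)=a+\chi_1(t)+\chi_2(1-t)
\]
for a constant $a$ and locally constant characters $\chi_1,\chi_2$. The left side vanishes for $t$ near $0$ and for $t$ near $1$, so $a$, $\chi_1$ and $\chi_2$ vanish. Thus (\ref{moore}) holds in the first two variables, for some $\psi$.

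If $j\geq3$, then given $v$ we can change $u_3$, keeping it close to its old value at $v$, so that it is close to $1$ at some other finite place. Then $\psi=0$, and so $\beta_v=0$. By descending induction, all threefold differences vanish.

The case $j=2$ now gives an element $\psi_{\sigma\tau}\in\Q/\Z(-1)$ for each pair of distinct $\sigma,\tau:B\to\overline F$. It does not depend on the field $F'\subset\overline F$ used to define it, as one sees at a place that splits completely in a larger field. The family $\psi(\Phi)=(\psi_{\sigma\tau})$ is Galois equivariant, and $\psi_{\tau\sigma}=-\psi_{\sigma\tau}$ because the Hilbert symbol is skew-symmetric. Hence
\[
\textstyle\sum_{\{\sigma,\tau\}}\psi_{\sigma\tau}\cup y_\sigma\cup y_\tau
\]
is a well-defined Galois invariant element of $\Br(T_{\overline F})$, where the $y_\sigma$ are the coordinates on $T_{\overline F}$. For a quasi-trivial torus such as $T$, every invariant class comes from $\Br(T)$, by a theorem of Demeio \cite[Theorem 1.1]{Dem}. A preimage $b$ is given by the displayed formula over some finite extension of $F$, so $\psi(\Phi_b)=\psi(\Phi)$. Subtracting $\Phi_b$, we may assume that all twofold differences vanish.

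For $j=1$, conditions (R2) and (R3) show that the $\beta_v$ attached to $\sigma:B\to F'$ form an id\`ele class character $\chi_\sigma$ of $F'$ of finite order. The projections of $B$ to its field factors give a character $\chi$ of $J_B/B^\times$. After subtracting $\Phi_\chi$, we have $\chi_\sigma=0$ for these projections. An arbitrary $\chi_\sigma$ is then trivial at all places of $F'$ of local degree one over $\sigma(B)$, and so is trivial by Chebotarev's theorem. Lemma \ref{constant} completes the proof.
\end{proof}

The proof shows that $\psi(\Phi)$ is killed by the number $w$ of roots of unity in the splitting field of $B$. It also shows that a law with $\psi(\Phi)=0$ is some $\Phi_\chi$ plus a constant law.

\begin{corollary}\label{bounds}
Let $H=\prod H_v$ be an open subgroup of $J_B$ such that $(F_v,y)\in\Omega_v$ for all $y\in x_vH_v$. Let $e$ be the order of $x$ in the finite group $J_B/B^\times H$.
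\begin{enumerate}
\item[(a)] The number $i(\Omega)$ divides $ew$ and $2e^2$, and it divides $e^2$ if $e$ is odd.
\item[(b)] If $B=F^s$ and $H_v=(\cO_{F_v}^\times)^s$ for some $v\mid p$, then in (a) one may replace $w$ by its prime-to-$p$ part.
\item[(c)] Theorem \ref{torus}(b) holds.
\end{enumerate}
\end{corollary}

\begin{proof}
Note that such an $H$ always exists. Let $b\in\Br_\Omega(T)$, and for $y\in J_B$ put $f(y)=\sum_v\Phi_b(F_v,y_v)$. Then $f$ vanishes on $B^\times$ and equals $\langle b,x\rangle$ on $xH$. As $\psi(w\Phi_b)=0$, the function $wf$ is a character of $J_B/B^\times H$. So $ewf(x)=0$.

For $y'\in T(F)$, the law $\Phi_b(k,y'y)-\Phi_b(k,y)$ has $\psi=0$. By density at each place, it follows that the symmetric function $\beta(y,y')=f(yy')-f(y)-f(y')$ is bimultiplicative. For $h\in H$ we have $f(h)=-\beta(x,h)$, and therefore $\beta(H,H)=0$. Choose $h\in H$ such that $\alpha=x^eh\in B^\times$. Then
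\begin{align*}
0&=f(\alpha)=ef(x)+\tbinom e2\beta(x,x)+(e-1)\beta(x,h),\\
0&=\beta(\alpha,\alpha)=e^2\beta(x,x)+2e\beta(x,h).
\end{align*}
Multiplying the first equation by $2e$, or by $e$ if $e$ is odd, gives the rest of (a).

In case (b), the equality $\beta(H,H)=0$ shows that $\psi_{\sigma\tau}\cup u\cup u'=0$ for all units $u,u'$ of $F_v$. In a $p$-adic field containing $\zeta_p$, the Hilbert symbol of order $p$ is non-trivial on units. Hence each $\psi_{\sigma\tau}$ has order prime to $p$.

Finally, modulo constant laws there are only finitely many $\Phi_b$ with $b\in\Br_\Omega(T)$. Indeed, there are finitely many possible $\psi$, and if $\psi=0$ then $\chi$ is a character of $J_B/B^\times H$. A given Brauer class vanishes on all integral points over almost all $v$. So there is a finite set $S_0$ such that the equation defining $\Br_\Omega(T)$ also holds at all integral points over all $v\notin S_0$, for every $b\in\Br_\Omega(T)$. For an $S$-solution with $S\supseteq S_0$ we obtain
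\[
0=\textstyle\sum_{v'}\inv_{L_{v'}}b(\varepsilon)=[L:F]\langle b,x\rangle.\qedhere
\]
\end{proof}

\section{Moving Cycles on Rational Curves}

We next set up the local part of the construction. Let $k$ be $F$ or one of its completions. A \emph{curve} of degree $N\geq1$ over $k$ is a triple $(c,P,Q)$, where $c\in T(k)$ and $P,Q\in(B\otimes k)[X]$ are monic of degree $N$. We always write
\[
\gamma=cP/Q,\qquad\varphi=N_{B/F}(PQ)\in k[X].
\]
Given a curve over $F_v$, call a monic $g\in F_v[X]$ \emph{good} if it is prime to $\varphi$ and $(F_v(t),\gamma(t))\in\Omega_v$ for each root $t$ of $g$. For monic $m^+,m^-$ prime to $\varphi$, write $m^+\sim m^-$ if there are good $g^+,g^-$ such that
\begin{equation}\label{equiv}
m^+g^+\equiv m^-g^-\bmod\varphi\quad\text{and}\quad\deg m^+g^+=\deg m^-g^-.
\end{equation}
This is an equivalence relation compatible with products.

A \emph{cycle} over $k$ is a pair $z=(z^+;z^-)$, where $z^\pm=(E^\pm,y^\pm)$ consists of a finite \'etale $k$-algebra, possibly zero, and an element $y^\pm\in T(E^\pm)$. Its degree is $\dim E^+-\dim E^-$. Cycles are added by taking products of algebras, \emph{without cancelling common terms}. A point is regarded as a cycle with $E^-=0$.

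Put $E=E^+\times E^-$ and $y=(y^+,y^-)$. A curve \emph{passes through $z$ at $\theta$} if $\theta=(\theta^+,\theta^-)$ generates $E$ over $k$, $Q(\theta)$ is invertible, and $\gamma(\theta)=y$. We then write $m^\pm$ for the characteristic polynomial of $\theta^\pm$. By interpolation, such curves exist for any $\theta$, any $c$ and any $N\geq\dim E$. A cycle over $F_v$ is \emph{movable} (in degree $N$) if some curve of degree $N\geq\dim E$ with $c=x_v$ passes through it with $m^+\sim m^-$. For example, every point of $\Omega_v$ is movable.

\begin{lemma}\label{moving}
Let $k=F_v$.
\begin{enumerate}
\item[(a)] If $m^+\sim m^-$ on a curve with $c=x_v$, then this remains true after any small perturbation of $c,P,Q,m^+,m^-$. In particular, being movable in degree $N$ is an open condition on $y$.
\item[(b)] If $z_1$ and $z_2$ are movable in degrees $N_1$ and $N_2$, then $z_1+z_2$ is movable in degree $N_1+N_2$. A cycle that is movable in one degree is movable in all larger degrees.
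\item[(c)] Every cycle of the form $(a;a)$ is movable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As $\gamma(t)\to x_v$ when $t\to\infty$, there is a good product $h$ of $\deg\varphi$ distinct linear factors. Take $g^\pm$ as in (\ref{equiv}). After a small perturbation, $g^\pm$ and $h$ are still good, and the congruence
\[
m^+g^+(h+r)\equiv m^-g^-h\bmod\varphi
\]
has a small solution $r$ of degree less than $\deg\varphi$. Then $h+r$ is good. A small change in $y$ is achieved by a small change in the lower coefficients of $P$.

(b) We place the two curves far apart on one line. For $j=1,2$, attach the index $j$ to the data for $z_j$, including $g_j^\pm$ and $h_j$ as in (a). Introduce unknown polynomials $p_j\in(B\otimes k)[X]$ of degree less than $\dim E_j$ and $r_j\in k[X]$ of degree less than $\deg\varphi_j$. Put
\[
D_j=\frac{P_j+p_j}{Q_j},\quad G_j=\frac{m_j^+g_j^+(h_j+r_j)}{m_j^-g_j^-h_j},\quad\tilde\varphi_j=N_{B/F}((P_j+p_j)Q_j).
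\]
For large $\ell\in k$, consider the equations
\begin{align*}
x_vD_1(\theta_1)D_2(\theta_1-\ell)&=y_1,& G_1(X)G_2(X-\ell)&\equiv1\bmod\tilde\varphi_1,\\
x_vD_1(\theta_2+\ell)D_2(\theta_2)&=y_2,& G_1(X+\ell)G_2(X)&\equiv1\bmod\tilde\varphi_2.
\end{align*}
Both $D_j$ and $G_j$ take the value $1$ at infinity. So these are analytic equations in $1/\ell$ and the coefficients of the $p_j$ and $r_j$, near the origin, and they hold at the origin. There the Jacobian with respect to the $p_j$ and $r_j$ is block triangular. Its diagonal blocks are the bijections
\[
p_j\mapsto x_vp_j(\theta_j)/Q_j(\theta_j),\qquad r_j\mapsto r_j/h_j\bmod\varphi_j.
\]
By the implicit function theorem there are solutions $p_j,r_j$ tending to $0$ as $\ell\to\infty$.

For large $\ell$, the curve with $\gamma=x_vD_1(X)D_2(X-\ell)$ passes through $z_1+z_2$ at $(\theta_1,\theta_2+\ell)$. Its polynomial $\varphi$ is the product of the coprime factors $\tilde\varphi_1(X)$ and $\tilde\varphi_2(X-\ell)$, so $G_1(X)G_2(X-\ell)\equiv1\bmod\varphi$. Moreover $\gamma(X)$ tends to $\gamma_1(X)$ and $\gamma(X+\ell)$ tends to $\gamma_2(X)$. Hence $g_1^\pm$, $h_1$, $h_1+r_1$ and the translates of $g_2^\pm$, $h_2$, $h_2+r_2$ are good. This proves the first claim. For the second, add the empty cycle on the curve $(x_v,X,X)$.

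(c) Let $a=(E_0,y_0)$ with $E_0\neq0$, and let $\theta$ generate $E_0$. Choose $Q$ monic of degree $N=2\dim E_0$ with $Q(\theta)$ invertible. For $\tau\in k$ put $P^{[\tau]}(X)=(P(X+\tau)-P(X))/\tau$, so that $P^{[0]}$ is the derivative. The linear conditions
\[
x_vP(\theta)=y_0Q(\theta),\qquad x_vP^{[\tau]}(\theta)=y_0Q^{[\tau]}(\theta)
\]
determine a unique monic $P$ of degree $N$ when $\tau=0$, by Hermite interpolation. They therefore do so, continuously in $\tau$, for all small $\tau$. For small $\tau\neq0$ the resulting curve passes through $(a;a)$ at $(\theta,\theta+\tau)$. When $\tau=0$ we have $m^+=m^-$, so (a) applies.
\end{proof}

At primes with a large residue field, cycles can be moved one point at a time.

\begin{lemma}\label{disc}
Let $v$ be a finite place such that $\Omega_v$ contains all integral points of degree one. Consider a curve over $F_v$, and suppose that the residue field has at least $q_0(\deg\varphi+1)$ elements. Let $t$ be algebraic over $F_v$, with minimal polynomial $g$. Suppose that there are $a\in F_v$ and $\beta\in F_v^\times$ with
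\[
|t-a|\leq|\beta|\leq|t-\rho|\quad\text{for all roots $\rho$ of }\varphi,
\]
and that $\gamma(t)$ is integral. Then $g\sim1$, and there is a good linear polynomial.
\end{lemma}

\begin{proof}
In the coordinate $(X-a)/\beta$, no conjugate of $t$ has the same reduction as $\infty$ or as a root of $\varphi$. Some rational residue class contains none of these points and no conjugate of $t$. Move that class to infinity by an element of $\mathrm{PGL}_2(\cO_{F_v})$, and call the new coordinate $Y$. The divisor consisting of $X=\infty$ and the roots of $\varphi$, with their multiplicities, is now defined by a monic integral polynomial $\varphi^*(Y)$. The minimal polynomial $g^*$ of $Y(t)$ is integral and is a unit modulo $\varphi^*$.

By Lemma \ref{weil}(a) there are non-empty products $g_1,g_2$ of monic integral linear polynomials, units modulo $\varphi^*$, such that $g^*g_1$ and $g_2$ are congruent modulo $\varphi^*$ and have equal degree. Each geometric coordinate of $\gamma$ has all its zeros and poles among the roots of $\varphi^*$. It therefore has the same absolute value at the roots of $g_1g_2$ as at $t$, namely $1$. As a function of $X$, the quotient $g^*g_1/g_2$ is $1$ at infinity and $1$ modulo $\varphi$, and it equals $g$ times a quotient of products of good linear polynomials.
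\end{proof}

\begin{corollary}\label{almostall}
Fix $\delta$. For almost all $v$, every integral point $(k,y)$ over $v$ of degree at most $\delta$ is movable in degree $[k:F_v]$.
\end{corollary}

\begin{proof}
We may assume that $x_v=1$ and that $v$ is unramified in $B$. Write $\cO_k=\cO_{F_v}[\theta]$. Choose monic integral $P,Q$ of degree $[k:F_v]$ with $P(\theta)=y$ and $Q(\theta)=1$. Now apply Lemma \ref{disc} with $t=\theta$, $a=0$ and $\beta=1$.
\end{proof}

\section{Proof of the Main Theorem}

We now construct in turn a global cycle, a global curve and the fields $L$.

\begin{proposition}\label{cycle}
There is a cycle over $F$, of positive degree dividing $i(\Omega)$, that is movable at every place.
\end{proposition}

\begin{proof}
Let $\mathcal{Z}_v$ be the free abelian group on the points over $v$. A cycle over $F_v$ has a class $[z^+]-[z^-]\in\mathcal{Z}_v$. By Lemma \ref{moving}(b), the classes of movable cycles form a subgroup $\mathcal{N}_v$. By Lemma \ref{moving}(a) and (c), the image of $(k,y)$ in $\mathcal{Z}_v/\mathcal{N}_v$ is locally constant in $y$.

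Let $\mathcal{Z}$ be the free abelian group on the pairs $(L,y)$ with $L/F$ finite and $y\in T(L)$. By Corollary \ref{almostall}, localisation gives a map
\[
\mathrm{loc}:\mathcal{Z}\to\textstyle\bigoplus_v\mathcal{Z}_v/\mathcal{N}_v.
\]
Let $i_0\Z$, with $i_0\geq0$, be the group of degrees of elements of its kernel. Let $\kappa\in\Q/\Z$ satisfy $i_0\kappa=0$. Then $\mathrm{loc}(z)\mapsto\kappa\deg z$ is well defined, and it extends to a homomorphism $\Phi:\bigoplus_v\mathcal{Z}_v/\mathcal{N}_v\to\Q/\Z$. As a function on points, $\Phi$ is a law that vanishes on every $\Omega_v$; here (R2) is Corollary \ref{almostall}. By Proposition \ref{laws},
\[
\Phi(k,y)=\inv_kb(y)+[k:F_v]\kappa_v,\qquad\textstyle\sum_v\kappa_v=\kappa.
\]
It follows that $b\in\Br_\Omega(T)$ and $\langle b,x\rangle=-\kappa$, so $i(\Omega)\kappa=0$. Since $i(\Omega)$ is finite, $i_0$ is a positive divisor of $i(\Omega)$.

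We thus have a cycle $z$ over $F$ of degree $i_0$ whose class lies in every $\mathcal{N}_v$. By Corollary \ref{almostall} and Lemma \ref{moving}(b), it is movable outside a finite set $V$ of places. For $v\in V$, let $u_v$ be a movable cycle with the same class as the localisation $z_v$. Then
\[
z_v+(u_v^-;u_v^-)\cong u_v+(z_v^-;z_v^-),
\]
and the right side is movable. Add copies of $(F_v,1)$ to the $u_v^-$ to obtain pairs $a_v$ whose algebras all have the same dimension. Each $z_v+(a_v;a_v)$ is still movable. By Krasner's lemma and weak approximation, there is a pair $a$ over $F$ whose localisation at each $v\in V$ has the same algebra as $a_v$ and a nearby point. Then $z+(a;a)$ is movable at $V$ by Lemma \ref{moving}(a), and elsewhere by Lemma \ref{moving}(b) and (c).
\end{proof}

The next proof uses the following form of strong approximation \cite[Lemma 1.1]{Wei}. If $U$ is the complement of a closed subset of codimension at least two in an affine space over $F$, and $v_0$ is any place, then $U(F)$ is dense in the ad\`elic points of $U$ away from $v_0$.

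\begin{proposition}\label{curve}
Let $z$ be a non-empty cycle over $F$ that is movable at every place. Then some curve over $F$ passes through $z$ in such a way that, at every place, $m^+\sim m^-$ and there is a good linear polynomial. Moreover, one can arrange that $(F_v,c)\in\Omega_v$ for all $v\mid\infty$.
\end{proposition}

\begin{proof}
At almost all places $z$ is movable in degree $\dim E$. So there is one degree $N$ in which it is movable at all places; choose corresponding data $P_v,Q_v,\theta_v$. Write $\cO_v=\cO_{F_v}$. Let $V$ be a finite set of places containing the infinite ones, such that for $v\notin V$:
\begin{itemize}
\item $v$ is unramified in $B$ and $E$, and $\cO_E\otimes\cO_v$ is monogenic over $\cO_v$;
\item $y$ is integral, and $\Omega_v$ contains all integral points of degree one;
\item the residue field has at least $q_0(2N\dim B+1)$ elements.
\end{itemize}
Fix $v_0\notin V$ that splits completely in $E$, and let $W$ be the set of places outside $V\cup\{v_0\}$.

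\emph{Choice of $\theta$.} Choose $\theta\in E$ close to $\theta_v$ for $v\in V$, such that at each $v\in W$ it is integral and at most one pair of its $\dim E$ conjugates have the same reduction. This is possible because the locus where two pairs coincide has codimension two, and the condition can be met at each $v\in W$. Put $m=m^+m^-$.

Let $W_1\subset W$ be the finite set of places at which such a pair exists. For $v\in W\setminus W_1$ the order $\cO_v[\theta]$ is maximal. For $v\in W_1$ the pair is stable under the local Galois group, and so
\[
\cO_v[\theta]=(\cO_v+\beta_v\cO')\times\cO''
\]
for some non-zero $\beta_v\in\cO_v$. Here $\cO'\times\cO''$ is the maximal order and $\cO'$ has rank two.

\emph{Choice of $Q$.} Choose $Q\in B[X]$ monic of degree $N$, close to $Q_v$ for $v\in V$ and integral at $W$, subject to two further conditions. For $v\in W_1$ we ask that $Q(\theta)$ be $(\beta_v,1)$ times a unit of the maximal order. This is an open condition, and it can be met because $(\beta_v,1)\in\cO_v[\theta]$. For $v\in W\setminus W_1$ we ask that $N_{B/F}(Q)$ take a unit value at all but at most one of the roots of $m$. This again excludes a locus of codimension two, and it holds if $Q(\theta)=1$.

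\emph{Choice of $cP$.} Let $I\in B[X]$ be the polynomial of degree less than $\deg m$ with $I(\theta)=yQ(\theta)$. It is integral at $W$, because $yQ(\theta)\in\cO_B\otimes\cO_v[\theta]$ there. Put $cP=I+mR$, where $R\in B[X]$ has degree $N-\deg m$, is integral at $W$, and is chosen so that $cP$ is close to $x_vP_v$ for $v\in V$.

The curve $(c,P,Q)$ passes through $z$ at $\theta$. It has the required properties at $V$, by Lemma \ref{moving}(a). Now let $v\notin V$, and let $g$ be a monic irreducible factor of $m$ over $F_v$, with root $t$. Then $\gamma(t)$ is integral. It suffices to show that $g\sim1$ and that a good linear polynomial exists. If $g$ is linear, then $g$ itself is good. This covers $v=v_0$.

Suppose that $g$ is not linear. If $v\in W_1$ and $t$ belongs to the exceptional pair, put $\beta=\beta_v$. Otherwise put $\beta=1$. In both cases $|t-a|\leq|\beta|$ for some $a\in\cO_v$. Every geometric coordinate of $Q(t)$ has absolute value $|\beta|$; for $v\notin W_1$ this is because a non-unit value at $t$ would give one at a conjugate of $t$ as well. The same then holds for $cP(t)$. As $Q$ and $cP$ have integral coefficients, their coordinates have no zero $\rho$ with $|t-\rho|<|\beta|$. So Lemma \ref{disc} applies.
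\end{proof}

The last step follows the method of \cite{CaR} and \cite{MB} on the projective line, keeping track of degrees. Approximating local polynomials within a congruence class is also the idea behind Salberger's work on zero-cycles \cite{Sal}.

\begin{proof}[Proof of Theorem \ref{torus}]
By Corollary \ref{bounds}, only (a) remains. Take the cycle of Proposition \ref{cycle}, of degree $i_0\mid i(\Omega)$, and the curve of Proposition \ref{curve}. Replace $\varphi$ by the product of its distinct monic irreducible factors, and let $n$ be the degree of this product. The relations $m^+\sim m^-$ still hold.

Enlarge the set $S_0$ of Corollary \ref{bounds} so that, at finite places outside $S_0$, the element $c$ is a unit, $P$, $Q$ and $m^\pm$ are integral, $m^\pm$ are units modulo $\varphi$, the set $\Omega_v$ contains all integral points of degree one, and the residue field has at least $q_0(n)$ elements. Put $\mathcal{R}=\cO_{F,S_0}[X]/\varphi$ and $\mu=m^+/m^-\in\mathcal{R}^\times$.

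\emph{The primes of $S_0$.} For $v\in S_0$ take good $g_v^\pm$ as in (\ref{equiv}). Thus $g_v^-\equiv\mu g_v^+$ and $\deg g_v^-=\deg g_v^++i_0$. Multiplying both by good linear polynomials, we may assume that $M=\deg g_v^+$ is independent of $v$ and that $g_v^+$ has more than $n$ distinct roots in $F_v$. By perturbing $n$ of these roots, we find an open subgroup $U_v$ of $(F_v[X]/\varphi)^\times$ such that each class in $g_v^+U_v$ contains a good polynomial of degree $M$.

By the finiteness of class numbers, the image of $(\mathcal{R}^\times)^2$ has finite index in $\prod_{v\in S_0}(F_v[X]/\varphi)^\times/U_v$. Hence there are an integer $j\geq2$, a square $\eta_0\in\mathcal{R}^\times$ and good polynomials $\tilde g_v$ of degree $M$ such that, for all $v\in S_0$,
\[
(g_v^+)^{j}\tilde g_v\equiv\eta_0,\qquad(g_v^+)^{j-1}g_v^-\tilde g_v\equiv\eta_0\mu\pmod\varphi.
\]
These polynomials have degrees $(j+1)M$ and $(j+1)M+i_0$. Every large multiple $d$ of $i_0$ is a sum of copies of these two numbers. For such $d$ we therefore obtain an element $\eta\in(\mathcal{R}^\times)^2\mu^{\Z}$ and, for each $v\in S_0$, a good polynomial $f_v\equiv\eta$ of degree $d$. By Lemma \ref{separate} we may take $f_v$ separable. Represent $\eta$ by a polynomial of degree less than $n$, and assume that $d>2n$.

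\emph{The other finite primes.} Let $S\supseteq S_0$ and a finite extension $F_1/F$ be given. At a finite place $v\notin S_0$, if $f\equiv\eta$ is monic and integral, then its resultant with $\varphi$ is a unit. Hence $\gamma(t)$ is integral for every root $t$ of $f$. For $v\in S\setminus S_0$, Lemmas \ref{weil}(a) and \ref{separate} therefore give a good separable integral $f_v\equiv\eta$ of degree $d$. Choose a finite prime $v_1\notin S$ that splits completely in $F_1$. By Lemma \ref{weil}(b), there is a monic $f_{v_1}\equiv\eta$ of degree $d$ with irreducible reduction.

Consider the polynomials $f=\eta+\varphi h$, with $h\in\cO_{F,S_0}[X]$ monic of degree $d-n$, that are close to $f_v$ for all $v\in S\cup\{v_1\}$. Each such $f$ is irreducible over $F_1$ and good at $S$. By strong approximation, the permitted $h$ include a translate of a full lattice in the space of monic polynomials of degree $d-n$ over $F\otimes_\Q\R$.

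\emph{The real places.} For real $v$, let $Y_v$ be the closure of the set of $t\in\R$ with $\varphi(t)\neq0$ and $(\R,\gamma(t))\notin\Omega_v$. Since $(\R,c)\in\Omega_v$, it is a finite union of compact intervals whose endpoints are roots of $\varphi$. A monic polynomial prime to $\varphi$ is good precisely when it has no zero on $Y_v$. As $m^+\sim m^-$ at $v$, the class $\mu$ is a quotient of good polynomials. Hence $\eta$ has the same sign at all the roots of $\varphi$ in any one component of $Y_v$. Choose a non-zero $p_v\in\R[X]$ that has this sign throughout each component. There are only finitely many sign patterns, so $\deg p_v$ is bounded in terms of the curve. Assume that $d>2n+2+\deg p_v$ for all real $v$.

For every $\ell>0$ we can now choose a permitted $h$ such that, at each real place,
\[
f=\eta+\varphi h_v+\ell\,p_v\varphi^2(X^2+1),
\]
with $h_v$ in a bounded set that does not depend on $\ell$. On a fixed neighbourhood in $Y_v$ of the roots of $\varphi$, the polynomial $\eta+\varphi h_v$ has the sign of $p_v$. On the rest of $Y_v$ the last term dominates once $\ell$ is large. So $f$ is good at $v$ for large $\ell$. It then also has a root close to $\sqrt{-1}$.

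Let $t$ be a root of $f$. Then $L=F(t)$ and $\varepsilon=\gamma(t)$ form an $S$-solution of degree $d$, and $L$ is linearly disjoint from $F_1$ and not totally real. The lower bounds imposed on $d$ do not involve $S$ or $F_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Define $\Omega$ by (\ref{omega}) and put $i=i(\Omega)$. After enlarging $S_0$, parts (a) and (b) follow from Theorem \ref{torus} and the observation after (\ref{omega}).

Suppose that $C$ capitulates in an extension $L$ of degree $d$. We have $N_{k/F_v}H(k)\subseteq H(F_v)$. Indeed, a unit over $k$ can be viewed as an invertible matrix over the completion of $\cA$ (or of $A$, if $v\mid\infty$), and $K_1$ of this semilocal ring is generated by units. Taking norms from $L$ to $F$ in (\ref{idelic}) therefore shows that $d$ kills $C$. By (a), it follows that $e\mid i$.

Finally, apply Corollary \ref{bounds} with $H_v=H(F_v)^r$. Here $J_B/B^\times H=\Cl(\cA)^r$, in which $x$ has order $e$. If $\cA$ is maximal at $v$, then $H(F_v)$ is the unit group of the maximal order of $Z\otimes F_v$. The remaining assertions of (c) follow.
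\end{proof}

\section{Capitulation in an Explicit Degree}

For split group algebras, a direct argument gives an analogue of the degree of the Hilbert class field. Like \cite[\S3]{GJ}, it produces units as roots of polynomials.

\begin{proposition}\label{explicit}
Let $G$ have exponent $n$, let $\zeta_n\in F$, and let $h$ be the order of the ray class group of $F$ modulo $|G|\cO_F$. For every finite set $S$ of finite primes, $\Cl(\cO_F[G])$ capitulates in an extension of degree $h$ that is totally split at $S$.
\end{proposition}

\begin{proof}
The algebra $F[G]$ is a product of matrix algebras over $F$. A maximal order $\mathcal{M}\supseteq\cO_k[G]$ satisfies $|G|\mathcal{M}\subseteq\cO_k[G]$. So $H(k)$ contains all central units congruent to $1$ modulo $|G|$. By (\ref{idelic}), it suffices to make the ray class group $J_F/F^\times\prod U_v$ modulo $|G|$ capitulate.

Let $x$ be an id\`ele, with almost all components $1$, whose ray class has order $e\geq2$. Choose $\alpha\in F^\times\cap x^e\prod U_v$. Enlarge $S$ to contain the primes dividing $|G|$ and the finite primes with $x_v\neq1$. For $v\in S$, choose $e$ distinct elements of $x_vU_v$ with product $\alpha$, and let $f_v$ be the monic polynomial with these roots.

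For large $q$, the field $\mathbb{F}_{q^e}$ has a generator over $\mathbb{F}_q$ of any prescribed non-zero norm. Indeed, $(q^e-1)/(q-1)$ elements have that norm, and proper subfields contain $O(q^{e/2})$ of them, or at most two if $e=2$. By strong approximation there is therefore a monic $f\in\cO_{F,S}[X]$ of degree $e$, with constant term $(-1)^e\alpha$, that is close to each $f_v$ and irreducible modulo a chosen large prime $v_1$.

A root of $f$ generates an extension of degree $e$ that is totally split at $S$. The root lies in $x_vU_v$ at the primes above $v\in S$, and it is a unit at the other finite primes. So the class of $x$ capitulates. Do this for a generator of each factor in a cyclic decomposition of the ray class group, each time choosing $v_1$ to split completely in the fields already constructed, and take the compositum.
\end{proof}

\section{Non-Capitulation}

We finish by showing that both the factor $i/e$ and the threshold $d_0$ are needed.

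\begin{proof}[Proof of Theorem \ref{example}]
The field $F$ has class number $12$, and $2$ splits in it. As $231=3\cdot7\cdot11$, genus theory shows that the ramified primes $\mathfrak{p}_3$ and $\mathfrak{p}_7$ generate the $2$-part $C_2\times C_2$ of the class group. Their squares are generated by $-3$ and $-7$, which are $1$ modulo $4$. Since $(\cO_F/4)^\times/\{\pm1\}$ has order $2$, the ray class group $\Cl_4(F)$ modulo $4$ is isomorphic to $C_2^3\times C_3$. As in the proof of Proposition \ref{explicit}, $\Cl(\cO_F[G])$ is a quotient of $\Cl_4(F)^4$.

Let $\chi_0=1$, $\chi_1$, $\chi_2$ and $\chi_3=\chi_1\chi_2$ be the characters of $G$, and let $g_1,g_2$ be the basis dual to $\chi_1,\chi_2$. For $u=a_0+a_1g_1+a_2g_2+a_3g_1g_2$, with coefficients in any commutative ring,
\[
\chi_0(u)\chi_3(u)-\chi_1(u)\chi_2(u)=4(a_0a_3-a_1a_2).
\]
By (\ref{idelic}), the map $\chi_0\chi_3/\chi_1\chi_2$ on id\`eles therefore induces a surjection $\Cl(\cO_L[G])\to\Cl_4(L)$ for every $L\supseteq F$, compatibly with extension of scalars. In particular, $\Cl(\cO_F[G])$ has exponent $6$.

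Suppose that it capitulates in an extension $L$ of degree $d$. Then $6\mid d$, and for $p=3,7$ we have $\mathfrak{p}_p\cO_L=\varepsilon_p\cO_L$ with $\varepsilon_p\equiv1\bmod4$. The norm $N_{L/F}\varepsilon_p$ generates $\mathfrak{p}_p^d$ and is $1$ modulo $4$, so it equals $(-p)^{d/2}$. The field $L$ has no real places, and $L(\sqrt{\varepsilon_3})/L$ is unramified above $2$. Hence the quadratic Hilbert symbol $(\varepsilon_3,\varepsilon_7)$ is trivial at all places not above $3$ or $7$. The product formula gives
\[
1=\Bigl(\frac{\varepsilon_3}{\mathfrak{p}_7\cO_L}\Bigr)\Bigl(\frac{\varepsilon_7}{\mathfrak{p}_3\cO_L}\Bigr)
=\Bigl(\frac{N_{L/F}\varepsilon_3}{\mathfrak{p}_7}\Bigr)\Bigl(\frac{N_{L/F}\varepsilon_7}{\mathfrak{p}_3}\Bigr)
=\Bigl(\frac{-3}{7}\Bigr)^{d/2}\Bigl(\frac{-7}{3}\Bigr)^{d/2}.
\]
The right side is $(-1)^{d/2}$, so $12\mid d$. As $w=2$, Theorem \ref{main} gives $i=12$.
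\end{proof}

\begin{proposition}\label{small}
For every $D$ there are an imaginary quadratic field $F$ and a subgroup $C\subseteq\Cl(\cO_F)$ with $i=2$ that capitulates in no extension of degree at most $D$.
\end{proposition}

\begin{proof}
Let $[L:F]\leq D$, and let $L'$ be the Galois closure of $L/F$, with group $\Gamma$. The ideal classes that capitulate in $L'$ embed in $H^1(\Gamma,\cO_{L'}^\times)$, by sending an ideal with generator $\alpha\in L'$ to the cocycle $\sigma\mapsto\sigma(\alpha)/\alpha$. This group is a subquotient of $(\cO_{L'}^\times)^{|\Gamma|}$, so it can be generated by $2(D!)^2$ elements. By genus theory, we can choose $F$ so that the $2$-torsion subgroup $C$ of $\Cl(\cO_F)$ has larger rank than this. Theorem \ref{main}(c) gives $i=e=2$.
\end{proof}

\end{document}
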